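# Cosmological Berwald Spacetimes without Isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally, in every dimension, the spatially homogeneous Berwald spacetimes whose slices are symmetric spaces. This class contains the Friedmann–Lemaître–Robertson–Walker (FLRW), Bianchi I and Kantowski–Sachs symmetries. Each Lagrangian is a time-independent function of one core and of the velocity along a static factor. An evolving core is Lorentzian, a product of powers of Jordan algebra determinants, or of Bogoslovsky type. The known alternative "FLRW or static" is recovered under full isotropy. Without it, non-Lorentzian Berwald universes can expand with an arbitrary scale factor. We also obtain a classification with no symmetry assumption, from a curvature condition on one observer at one event.

**Keywords:** Finsler geometry; Berwald spacetime; cosmology; homogeneous cone; Jordan algebra

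## 1. Introduction

Finsler geometry allows a kinetic gas to source gravity without averaging over its velocities [2]. Berwald spacetimes retain an affine connection, which makes them the first candidates for a Finslerian model of the universe. Hohmann, Pfeifer and Voicu [1] determined those which are four-dimensional, spatially homogeneous and isotropic. Such a spacetime is FLRW or has a time-independent Lagrangian. Under these assumptions, a Berwald universe that expands is Lorentzian.

Later work went in two directions. Friedl-Szász et al. [3] kept the symmetry and classified the Landsberg spacetimes, whose dynamics are studied in [4]. Cheraghchi, Pfeifer and Voicu [5] classified the four-dimensional spherically symmetric Berwald structures; see also [6]. Their list covers the four-dimensional Kantowski–Sachs case and is the closest earlier result. Both classifications use four dimensions and a rotation group.

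In this article we remove both restrictions. We require only that the slices be symmetric spaces, so the isotropy group may be trivial. We obtain the complete local classification (Theorem 2), which contains that of [1] on the timelike cone. For arbitrary homogeneous slices with invertible expansion tensor, we determine the possible tangent geometries (Theorem 1). The same algebra also yields a classification that needs no isometries (Theorem 3).

The individual geometries that appear have a history. Bogoslovsky's norm [7] has Berwald realizations described in [8,9]. Products of powers of linear forms were proposed in [10], and determinants of Hermitian matrices in [11], following Finkelstein. Minguzzi [12] reached the three homogeneous cones of dimension four by postulating a relativity principle. What we add is that the Berwald condition forces these geometries and permits no others. The use of the linear isometry group of a tangent space goes back to Szabó [13]; see also [8].

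Section 2 collects the properties of Berwald spacetimes that we need. Section 3 relaxes the cosmological principle and studies the timelike cone. In Section 4 we solve the Berwald condition, and Section 5 concludes.

## 2. Berwald Finsler Spacetime Geometry

Let $M$ be connected, of dimension $n\ge2$. We use the Finsler spacetimes of [1], restricted to the timelike cone. Thus $\mathcal T\subset TM\setminus0$ is an open conic subbundle with connected fibres. The Lagrangian $L=F^2>0$ is smooth and 2-homogeneous on $\mathcal T$, has vertical Hessian of signature $(+,-,\dots,-)$, and extends continuously by zero to $\partial\mathcal T$. No differentiability on the light cone is required.

The spacetime is of Berwald type if and only if some torsion-free affine connection $\nabla$ preserves $\mathcal T$ and $L$ under parallel transport [14]. All tangent spaces are then isomorphic to one triple $(V,\Omega,F)$, which we call the *model*.

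The set $\{F\ge1\}$ is closed, connected and locally convex, hence convex. So $\Omega$ is convex and $F$ is concave. Put $\phi=-\log F$. Its Hessian $g_y$ at $y\in\Omega$ is positive definite. For a vector $U$ with $F(U)=1$ we write
$$g=g_U,\qquad \tau=dF_U=g(U,\cdot),\qquad W=\ker\tau .$$
For $x\in\operatorname{cl}\Omega$ and $\varepsilon\geq0$, concavity gives $1\le F(U+\varepsilon x)\le1+\varepsilon\tau(x)$. Since $\operatorname{Hess}F_U$ is negative definite on $W$, it follows that $\tau>0$ on $\operatorname{cl}\Omega\setminus0$. In particular, $\Omega$ contains no line.

Let $\mathfrak h$ be the Lie algebra of linear isometries of the model. Let $\mathfrak s=\mathfrak h\oplus\mathbb R\,\mathrm{Id}$, with connected group $S$. Each $B\in\mathfrak s$ satisfies $d\phi_y(By)=-\chi(B)$ for a character $\chi$ with kernel $\mathfrak h$. Differentiating gives
$$g_y(By,x)=-d\phi_y(Bx).\tag{1}$$
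We shall use four consequences.

- **(F1)** If $B\in\mathfrak s$ annihilates $y\in\Omega$, then $B$ is $g_y$-skew. Indeed, its flow fixes $y$ and preserves $\phi$.
- **(F2)** If $B\in\mathfrak s$ is nilpotent and $B^2y=0$ for some $y\in\Omega$, then $B=0$. The orbit $y+\varepsilon By$ cannot be a line, so $By=0$ and (F1) applies.
- **(F3)** A subgroup of $S$ with an open orbit in $\Omega$ is transitive. It preserves the metric $\operatorname{Hess}\phi$, so the orbit contains a ball of fixed radius about each of its points and is therefore closed.
- **(F4)** A linear map $C:V\to\mathfrak h$ with $C_xy=C_yx$ vanishes, since $g_y(C_yy,x)=-d\phi_y(C_xy)=0$.

Two families of models will occur.

*Jordan models.* Let $J=J_1\oplus\dots\oplus J_m$ be a Euclidean Jordan algebra with unit $e$ and multiplication $\mu_xy=x\circ y$; we refer to [15] for the theory. Each simple ideal $J_i$, of rank $r_i$, is $\mathbb R$, a spin factor, or an algebra of Hermitian matrices of size at least three. On the open cone of squares, take $F$ to be
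$$\Delta=\prod_i(\det\nolimits_i)^{p_i/r_i},\qquad p_i>0,\quad \sum_ip_i=1.\tag{2}$$
Any unit vector $U$ can serve as $e$. Then $g(x,y)=\tau(x\circ y)$, the $\mu_x$ are self-adjoint, $\mathfrak s=\mu_J\oplus\operatorname{der}J$, and $\chi(\mu_x)=\tau(x)$. The model is Lorentzian when $X\circ X\in\mathbb Re$ for all $X\in W$. Otherwise we call it *proper*.

*Bogoslovsky models.* For $n\ge3$ and $(u,\xi,v)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R$, these are
$$L=u^{2b}(uv-|\xi|^2)^{1-b},\qquad 0<|b|<1,\tag{3}$$
on the cone $u>0$, $uv>|\xi|^2$.

## 3. The Cosmological Principle without Isotropy

As in [1], let $t$ be a time function with connected level sets $\Sigma_t$ and with $dt>0$ on $\operatorname{cl}\mathcal T\setminus0$. The spacetime is *spatially homogeneous* if a Lie group $G$ of isometries preserves each $\Sigma_t$ and acts transitively on it.

We say that the slices are *symmetric* if every point $p$ has a space $\mathfrak m_p$ of generators of $G$ such that:

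- evaluation at $p$ is an isomorphism $\mathfrak m_p\to T_p\Sigma_t$;
- $[\xi,\xi'](p)=0$ for all $\xi,\xi'\in\mathfrak m_p$.

The quasi-translations of FLRW symmetry have this property. So do those of the Bianchi I, Kantowski–Sachs and locally rotationally symmetric Bianchi III models.

### 3.1. Comoving Observers

On $\{dt=1\}$, the function $F$ has a unique maximum in each tangent space. Normalizing the maximizer gives a smooth $G$-invariant unit vector field $U$ with $W=\ker dt$. We reparametrize $t$ so that $dt=\tau$. The *expansion tensor* is $\theta X=\nabla_XU$ for $X\in W$.

**Lemma 1.** *On a spatially homogeneous Berwald spacetime, $\nabla_UU=0$ and $\theta$ is a self-adjoint endomorphism of $W$. For a generator $\xi$ of $G$, the operator $\nabla\xi$ lies in $\mathfrak h$ and maps $U$ to $\theta\xi$.*

*Proof.* Differentiating $dt=-d\phi_U$ gives $\nabla_Xdt=-g(\nabla_XU,\cdot)$. The tensor $\nabla dt$ is symmetric, and $F(U)=1$ gives $\nabla_XU\in W$. This proves the first sentence.

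The complete and horizontal lifts of $\xi$ both annihilate $L$, and they differ by the vertical field $y\mapsto\nabla_y\xi$. Hence $\nabla\xi\in\mathfrak h$. Finally, $[\xi,U]=0$ gives $\nabla_U\xi=\theta\xi$. ∎

### 3.2. The Timelike Cone

Suppose that $S$ is transitive on $\Omega$. The form $d\phi$ is then rational, since it solves the linear system $d\phi_y(By)=-\chi(B)$. The flow of a linear vector field preserving $d\phi$ rescales $F$ by constants, so it cannot leave $\Omega$. Thus $S$ is the identity component of a real algebraic group.

By Vinberg's theory [16], $S$ contains a triangular subgroup acting simply transitively on $\Omega$. Let $\ell_x$ be its generator with $\ell_xU=x$. There is a *normal decomposition*
$$V=\bigoplus_{j=1}^r\mathbb Rc_j\oplus\bigoplus_{j<k}V_{kj},\qquad U=\sum_jc_j,$$
with the following properties.

- The operator $D_i=\ell_{c_i}$ acts on $c_j$ by $\delta_{ij}$, and on $V_{kj}$ by $\frac12(\delta_{ij}+\delta_{ik})$.
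- For $0\ne x\in V_{kj}$, we have $\ell_xc_i=\delta_{ij}x$, and $\ell_xx$ is a positive multiple of $c_k$.
- Each $y\in\Omega$ is uniquely of the form $\nu(\sum_jd_jc_j)$, with $d_j>0$ and $\nu$ in the group generated by the $\ell_x$, $x\in V_{kj}$.

These $\ell_x$ are commutators, so $\chi$ vanishes on them. Consequently $\tau(V_{kj})=0$ and
$$F(y)=\prod_jd_j(y)^{s_j},\qquad s_j=\tau(c_j)>0,\quad\sum_js_j=1.\tag{4}$$

**Theorem 1.** *If the expansion tensor of a spatially homogeneous Berwald spacetime is invertible at one point, then its timelike cone is homogeneous and its model is (4). Every homogeneous cone, with any positive weights of sum one, occurs.*

*Proof.* Lemma 1 gives $\mathfrak hU=W$, so (F3) applies.

Conversely, define $F$ by (4). Its Hessian $g(x,y)=\tau(\ell_xy)$ is positive definite by the rules above. Hence $F$ is concave, and bounded on bounded sets. The same holds for any other positive weights. The characteristic function of $\Omega$ is a product of negative powers of the $d_j$, and it diverges at $\partial\Omega$ [16]. Factoring a small negative power of it out of $F$ shows that $F\to0$ at $\partial\Omega$.

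Now take $M=\Omega$ with the constant Lagrangian $F^2$ and with $t=F$. The linear isometries are transitive on the slices, and $\theta=\mathrm{Id}/t$. ∎

## 4. Spatially Homogeneous Berwald Spacetimes

### 4.1. The Berwald Condition

Assume that the slices are symmetric. For $X\in W$, let $A_X=(\nabla\xi)_p$, where $\xi\in\mathfrak m_p$ has the value $X$. Since $\nabla$ is torsion-free and the brackets vanish at $p$, Lemma 1 gives
$$A:W\to\mathfrak h,\qquad A_XY=A_YX\quad(X,Y\in W).\tag{5}$$
Let $\mathfrak B$ be the space of linear maps satisfying (5). For any $A\in\mathfrak B$ we put $\theta X=A_XU$.

By (1), $g(\theta X,Y)=\tau(A_XY)$, so $\theta$ is self-adjoint. It also determines $A$. Indeed, if $\theta=0$, then $g(A_XY,Y')$ is symmetric in $X,Y$ and skew in $Y,Y'$, and hence vanishes.

### 4.2. Solving the Berwald Condition

We now work in an arbitrary model. Define the space of *static directions*
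$$Z=\{X\in W: A_X=0\text{ for all }A\in\mathfrak B\},$$
and let $\mathfrak k$ be the Lie algebra generated by all the $A_X$. By (5), $\mathfrak kZ=0$.

#### 4.2.1. Removing the Static Directions

**Lemma 2.** *Let $A\in\mathfrak B$, and let $y\in\Omega$ maximize the rank of $X\mapsto A_Xy$. Then $\{A_Xy:X\in W\}$ is the $g_y$-orthogonal complement of $\ker A\oplus\mathbb Ry$.*

*Proof.* Define $P$ on $V=W\oplus\mathbb Ry$ by $PX=A_Xy$ and $Py=0$. By (1) and (5), $P$ is $g_y$-self-adjoint. It suffices to show that $K=A_X$ vanishes whenever $X\in W$ and $PX=0$.

By (F1), $K$ is $g_y$-skew. Replacing $y$ by $y+\varepsilon Y$, with $Y\in W$, cannot raise the rank, so $KY\in\operatorname{im}P$. Thus $KV\subset\operatorname{im}P$, and skewness gives $K(\ker P)=0$. In particular $KX=0$, so $K$ annihilates $y'=y+\varepsilon X$.

Fix a small $\varepsilon\ne0$ and write $g_{y'}=g_y(Q\,\cdot,\cdot)$ with $Q>0$. Since $K$ is skew for both metrics, $[K,Q]=0$. The operator $P$ belonging to $y'$ is $P+\varepsilon K$. Its self-adjointness for $g_{y'}$ reads $[Q,P]=-2\varepsilon KQ$. Therefore
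$$-2\varepsilon\operatorname{tr}(K^2Q)=\operatorname{tr}(K[Q,P])=\operatorname{tr}([K,Q]P)=0,$$
which forces $K=0$. ∎

Since $Z\subset W$, the fibres of the projection $\Omega\to\bar\Omega\subset\bar V=V/Z$ are bounded. Let $\bar F$ be the maximum of $F$ on each fibre.

The maximum is unique and nondegenerate, so $\bar F$ is smooth. The Hessian of $-\log\bar F$ is a Schur complement of that of $\phi$, hence positive definite. Also $\bar F\to0$ at $\partial\bar\Omega$. Thus $(\bar V,\bar\Omega,\bar F)$ is a model. The image $\bar U$ of $U$ is a unit vector, with $\bar W=W/Z$.

Each $A\in\mathfrak B$ descends to a solution of (5) on the quotient. An element of $\mathfrak k$ acting trivially on $\bar V$ has square zero, so it vanishes by (F2). Hence $\mathfrak k$ acts faithfully on $\bar V$, and the descended solutions have no common kernel.

Choose $y\in\bar\Omega$ of maximal rank for every member of a basis of these solutions. Lemma 2 gives $\mathfrak ky=\ker d\bar F_y$. By (F3), **the group generated by $\mathfrak k$ is transitive on each level set of $\bar F$.**

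#### 4.2.2. The Evolving Directions

In this subsection we assume $Z=0$ and $n\ge2$, so $S$ is transitive. The next lemma is a form of the classical Siegel domain decomposition [16,17].

**Lemma 3.** *Let $Y\neq0$ be a minimal $\mathfrak s$-invariant subspace. There is a diagonalizable $D\in\mathfrak s$ with eigenspaces $V_1=Y$, $V_{1/2}$ and $V_0$ such that:*

1. *$U=u_0+c$, with $u_0\in V_0$, $c\in V_1$ and $\tau(c)>0$;*
2. *$\mathfrak s=\mathfrak s_0\oplus\mathfrak n$, where $\operatorname{ad}D$ is $0$ on $\mathfrak s_0$ and $\frac12$ on $\mathfrak n$;*
3. *$\mathfrak n\subset\mathfrak h$ is abelian, and $B\mapsto BU$ maps it isomorphically onto $V_{1/2}\subset W$;*
4. *if $V_{1/2}\ne0$, then $\mathfrak nV_{1/2}$ spans $V_1$.*

*Proof.* Being invariant under the $D_j$, the space $Y$ is the sum of its intersections with the summands of the normal decomposition. Put $I=\{j:c_j\in Y\}$. If $Y\cap V_{kj}\neq0$, then $k\in I$. If $j\in I$, then $V_{kj}\subset Y$. Hence $I\ne\emptyset$, and $D=\sum_{j\in I}D_j$ satisfies $V_1\subset Y\subset V_1\oplus V_{1/2}$.

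Let $x_1+x_{1/2}\in Y\cap\operatorname{cl}\Omega$. Applying $e^{\lambda/2}e^{-\lambda D}$ and letting $\lambda\to\infty$ gives $x_{1/2}\in\operatorname{cl}\Omega\cap W=0$. So $Y\cap\operatorname{cl}\Omega$ spans an invariant subspace of $V_1$. This subspace contains the $c_j$ with $j\in I$, and minimality gives $Y=V_1$. Statement 1 follows.

An element of $\mathfrak s$ of negative degree annihilates $V_0$. It also annihilates the invariant space $V_1$, and hence $U$. An element of degree one has square zero. Both vanish by (F2). This proves statement 2 and shows that $\mathfrak n$ is abelian.

The elements of $\mathfrak n$ are commutators, so they lie in $\mathfrak h$. The map $B\mapsto BU$ is injective on $\mathfrak n$ by (F2), and onto $V_{1/2}$ by transitivity. Finally, $\mathfrak nV_{1/2}$ spans an invariant subspace of $V_1$, which is nonzero by (F2) if $\mathfrak n\neq0$. ∎

By statement 1, no nonzero invariant subspace lies in $W$.

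**Lemma 4.** *If $V_{1/2}=0$ for every minimal invariant subspace, then the model is a Jordan model.*

*Proof.* Each $D$ is now a central projector. The common kernel of these projectors is invariant and contains no minimal invariant subspace, so it is zero. Thus $V$ is the direct sum of its minimal invariant subspaces $Y_i$, and $S$ is reductive.

By Mostow's theorem [18], $S$ is closed under transposition for some inner product. The orthogonal elements of $S$ form a compact group, which fixes some $y\in\Omega$. The polar decomposition then gives $\langle ky,k'y\rangle>0$ for all $k,k'\in S$. So $\Omega$ is an open $S$-orbit in its dual cone. The argument of (F3), with the canonical metric of the dual cone, shows that the two cones coincide.

By the Koecher–Vinberg theorem [15], $\Omega$ is the cone of a Euclidean Jordan algebra with unit $U$. Its simple ideals are $S$-invariant and have indecomposable cones, so they are the $Y_i$.

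Let $p_i$ be the value of $\chi$ on the projector onto $Y_i$, and define $\Delta$ by (2). Both $F$ and $\Delta$ transform by characters of $S$. These agree on the projectors and vanish on $[\mathfrak s,\mathfrak s]$. By Schur's lemma, the rest of the centre generates a bounded group, on which both are trivial. Hence $F=\Delta$. ∎

**Lemma 5.** *If $V_{1/2}\ne0$ for some minimal invariant subspace, then the model is a Bogoslovsky model. In the coordinates (3), with $U=(1,0,1)$, every solution of (5) has*
$$\theta=(1-b)H\ \text{ on }X_0=(1-b,\,0,\,-1-b),\qquad\theta=-bH\ \text{ on }V_{1/2},\tag{6}$$
*for some $H\in\mathbb R$.*

*Proof.* **Step 1: $\dim V_1=1$.** Let $X\in V_1\cap W$ and $A\in\mathfrak B$. Since $V=W+V_1$, condition (5) gives $A_XV\subset V_1$. Therefore $A_X$ lies in $\mathfrak s_0$ and annihilates $V_0\oplus V_{1/2}$.

For $B\in\mathfrak n$, the element $[A_X,B]\in\mathfrak n$ annihilates $u_0$, so it vanishes. Hence $A_X$ also annihilates $\mathfrak nV_{1/2}$, which spans $V_1$. Thus $X\in Z=0$, and $V_1=\mathbb Rc$.

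**Step 2: the components of $A$.** For $y\in V_0$, put $\hat y=y-\tau(y)c/\tau(c)$. These vectors and $V_{1/2}$ span $W$. Write $A=A^0+A^+$ according to $\mathfrak s=\mathfrak s_0\oplus\mathfrak n$, and let $\xi,\xi'\in V_{1/2}$.

The $V_0$-component of $A_\xi\hat y=A_{\hat y}\xi$ gives $A^0_\xi V_0=0$. Since $\tau(A^0_\xi U)=0$, also $A^0_\xi c=0$. So $A^0_\xi$ is skew by (F1). As $A^0_\xi\xi'$ is symmetric in $\xi,\xi'$, we get $A^0_\xi=0$.

The $V_1$-component of the same equation now gives $A^+_{\hat y}V_{1/2}=0$, so $A^+_{\hat y}=0$ by (F2).

Set $\alpha_y=A_{\hat y}\in\mathfrak s_0$ and $\beta_\xi=A_\xi\in\mathfrak n$, and write $\alpha_yc=\gamma(y)c$. Then (5) becomes
$$\alpha_yy'=\alpha_{y'}y,\qquad \gamma(y)\tau(y')=\gamma(y')\tau(y),\qquad\alpha_y\xi=\beta_\xi y,\qquad\beta_\xi\xi'=\beta_{\xi'}\xi.\tag{7}$$

If $\gamma=0$, these equations give $\theta=\alpha_{u_0}|_W$ and $\tau\circ\alpha_{u_0}=0$. By (1), $\alpha_{u_0}U=0$. So $\theta$ is both skew and self-adjoint, and $A=0$. Since $Z=0$, we can fix $A\neq0$. Then $\gamma$ is a nonzero multiple of $\tau|_{V_0}$.

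**Step 3: $\dim V_0=1$.** For $B\in\mathfrak n$ we have $[[\alpha_y,B],B]=0$, because $\mathfrak n$ is abelian. Applying this to $y'\in V_0$ and using (7),
$$\gamma(y)B^2y'=2\beta_{By'}(By)-B^2\alpha_yy'.$$
The right side is symmetric in $y,y'$. Taking $y=u_0$ gives $B^2y'=0$ for $y'\in V_0\cap W$. By polarization, $B'By'=0$ for all $B,B'\in\mathfrak n$.

Choose $B'$ with $B'U=By'$. Then $B'^2U=0$, so $By'=0$ by (F2). It follows that $V_0\cap W=\{y'\in V_0:\mathfrak ny'=0\}$. This subspace is invariant and lies in $W$, so it is zero.

**Step 4: the Lagrangian.** Define $|BU|^2c=\frac12B^2U$ for $B\in\mathfrak n$. This form is positive definite by (1). For $y=uu_0+\xi+vc$, formula (4) becomes
$$F=u^{s}\big(v-|\xi|^2/u\big)^{1-s},\qquad 0<s<1.$$
This is (3) with $b=2s-1$. The value $b=0$ is excluded, because the Lorentz algebra has no invariant line.

Let $\lambda$ and $\lambda'$ be the eigenvalues of $\alpha_{u_0}$ on $u_0$ and $c$. Since $\alpha_{u_0}$ preserves the cone, it acts on $V_{1/2}$ as $\frac12(\lambda+\lambda')$ plus a skew operator. By (7) it equals $\theta$ there, so the skew part vanishes. The condition $\chi(\alpha_{u_0})=0$ reads $(1+b)\lambda+(1-b)\lambda'=0$. Hence
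$$\alpha_{u_0}=H\operatorname{diag}(1-b,\,-b,\,-1-b),\tag{8}$$
which gives (6). ∎

In a Lorentzian model, the solutions of (5) are $A_X=\mu_{\theta X}$, with $\theta$ any self-adjoint operator. The other Jordan models are rigid.

**Lemma 6.** *In a proper Jordan model, every solution of (5) is $A_X=H\mu_X$ for some $H\in\mathbb R$.*

*Proof.* Suppose first that $J=J'\oplus J''$ is a sum of two nonzero ideals. If $X\in W\cap J''$, then (5) gives $A_XV\subset J''$, so $A_X|_{J'}=0$. Thus $A_X|_{J'}$ depends only on the $J'$-component of $X$, and likewise for $J''$.

Since $W$ projects onto both ideals, $A$ extends to a symmetric map $C:V\to\mathfrak s$. The functional $x\mapsto\chi(C_x)$ vanishes on $W$, so it equals $H\tau$ for some $H$. By (F4), $C=H\mu$.

Now let $J$ be simple, of rank at least three. Let $X*Y$ be the $W$-component of $X\circ Y$. Write $A_X=\mu_{\theta X}+K_X$, where $K_X$ is a derivation. The unique skew solution of (5) is
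$$K_XY=X*\theta Y-\theta(X*Y).$$
Derivations preserve the cubic form $g(X*Y,Y')$, so
$$g(K_XX,Y*Y)+2g(K_XY,X*Y)=0.$$
Take eigenvectors $X,Y$ of $\theta$ with different eigenvalues, and subtract the same identity with $X$ and $Y$ exchanged. This gives
$$g(X*X,Y*Y)=2|X*Y|^2.\tag{9}$$

Suppose that $\theta$ is not scalar. Let $W_1$ be an eigenspace and $W_2\neq0$ its orthogonal complement in $W$. Choose orthonormal eigenbases $X_i$ of $W_1$ and $Y_j$ of $W_2$. Since $\operatorname{tr}\mu_X=0$ for $X\in W$, we have $\sum X_i*X_i+\sum Y_j*Y_j=0$. Summing (9) gives
$$2\sum_{i,j}|X_i*Y_j|^2=-\Big|\sum_iX_i*X_i\Big|^2.$$
So $W_1\circ W_2=0$, and $\mathbb Re\oplus W_1$ is a subalgebra.

An idempotent $f\ne0,e$ of this subalgebra acts on $W_2$ as the scalar $\tau(f)\in(0,1)$. The eigenvalues of $\mu_f$ lie in $\{0,\frac12,1\}$, so $\tau(f)=\frac12$. The spectral theorem now gives $X\circ X\in\mathbb Re$ for $X\in W_1$. The same holds on $W_2$, and hence on $W$. This contradicts properness. ∎

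#### 4.2.3. Restoring the Static Directions

We return to arbitrary $Z$. If $Z\neq W$, the quotient model is Lorentzian, proper Jordan or Bogoslovsky, by Lemmas 4 and 5. If $Z=W$, we put $E=\mathbb RU$, and the next lemma is trivial.

**Lemma 7.** *For $Z\ne W$, let $E$ be the span of $\mathfrak kV$. Then $V=E\oplus Z$ and $E\cap W\perp Z$. Identify $E$ with $\bar V$, and put $\Phi(\rho,z)=F(\rho\bar U+z)$. Then*
$$F(x+z)=\Phi(\bar F(x),z),\qquad x\in E,\ z\in Z.\tag{10}$$

*Proof.* In each of the three cases, the descended operators $\theta$ have no common kernel. The images of the operators $\theta$ therefore span a subspace of $E\cap W$ which maps onto $\bar W$. It is orthogonal to $Z$ by self-adjointness. We must find a $\mathfrak k$-invariant complement to $Z$. Such a complement equals $E$, because $\mathfrak k\bar V$ spans $\bar V$.

In the Lorentzian and Jordan cases, $\mathfrak k$ is generated on $\bar V$ by the self-adjoint operators $\mu_X$, $X\in\bar W$. So $\mathfrak k$ is reductive, and $\bar V$ is a semisimple module with no fixed vector. The first cohomology of a reductive Lie algebra in such a module vanishes [19]. Hence the extension of $\bar V$ by the trivial module $Z$ splits.

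In the Bogoslovsky case, $\mathfrak k$ is spanned by an element $\alpha$ inducing (8) with $H=1$, and by elements $\beta$ with $[\alpha,\beta]=-\beta$. None of the numbers $1-b$, $-b$, $-1-b$ equals $0$ or $1$. The sum of the generalized eigenspaces of $\alpha$ with nonzero eigenvalue is thus a complement to $Z$, and each $\beta$ preserves it.

Finally, the group generated by $\mathfrak k$ fixes $Z$ pointwise and carries $x$ to $\bar F(x)\bar U$. This gives (10). ∎

The function $\Phi$ defines a model, with $\rho=\tau>0$ on its closed cone minus the origin. Moreover,
$$\operatorname{Hess}F=(\operatorname{Hess}\Phi)(d\bar F,dz)+(\partial_\rho\Phi)\operatorname{Hess}\bar F.$$
When $\dim E\ge2$, the signature condition on $F$ therefore amounts to $\partial_\rho\Phi>0$. We call a function $\Phi$ with these properties *admissible*, the last being required only when $\dim E\geq2$. Any admissible $\Phi$ and any model $\bar F$ define a model by (10).

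### 4.3. The Classification

For the converse we need two constructions. The first is the classical conformal freedom of Jordan geometries [20,21]. The second is known from [8,9].

**Lemma 8.**

1. *If $F$ is of Berwald type with a Jordan model, then so is $e^\sigma F$, for every smooth function $\sigma$.*
2. *Let $\tilde g$ be a Lorentzian metric, and let $du$ be null with $\nabla^{\tilde g}du=\kappa\,du\otimes du$ for some function $\kappa$. Then $L=\dot u^{2b}\,\tilde g(\dot x,\dot x)^{1-b}$ is of Berwald type.*

*Proof.* For the first statement, choose locally a unit vector field as Jordan unit, and let $g(w,\cdot)=d\sigma$. The tensor $C_X=\mu_{X\circ w}+[\mu_X,\mu_w]\in\mathfrak s$ satisfies $C_XY=C_YX$ and $\chi(C_X)=d\sigma(X)$. So $\nabla+C$ is torsion-free and preserves $e^\sigma F$.

For the second, put $\omega=\lambda\,du$ and
$$\nabla_XY=\nabla^{\tilde g}_XY+\omega(X)Y+\omega(Y)X-\tilde g(X,Y)\omega^\sharp.\tag{11}$$
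Then $\nabla du=(\kappa-2\lambda)du\otimes du$ and $\nabla\tilde g=-2\omega\otimes\tilde g$. The choice $\lambda=b\kappa/(1+b)$ makes $L$ parallel. ∎

We now integrate the Berwald condition. Equip a slice $\Sigma=\Sigma_{t_0}$ with the metric $g|_W$. The Koszul formula for Killing fields shows that each $\xi\in\mathfrak m_p$ has vanishing Levi-Civita derivative at $p$. Hence every $G$-invariant object on $\Sigma$ is parallel.

This applies to the curvature, so $\Sigma$ is locally symmetric. It also applies to everything determined by $F$ and $U$, including $Z$, $E\cap W$ and $\Phi$. By the local de Rham theorem, $\Sigma=\Sigma'\times\Sigma_Z$ locally, with $T\Sigma'=E\cap W$ and $T\Sigma_Z=Z$. We denote points of the two factors by $x$ and $z$.

Use the flow of $U$ to identify $M$ locally with an interval times $\Sigma$. A spatial vector $Y$ carried by this flow obeys $\nabla_UY=\theta Y$. Parallel transport along $U$ preserves $F$ and $U$. In a parallel frame, therefore, $Y(t)=\Lambda(t)Y(t_0)$, where
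$$\dot\Lambda=\theta(t)\Lambda,\qquad\Lambda(t_0)=\mathrm{Id},$$
and each $\theta(t)$ comes from a solution of (5). Thus $\Lambda$ is the identity on $Z$ and preserves $E\cap W$. Being $G$-invariant, it is parallel on $\Sigma$.

Write $U=\bar U+z_0$ with $z_0\in Z$. Lemma 7 gives
$$F=\Phi\big(\bar F(\dot t\,\bar U+\Lambda\dot x),\ \dot z+\dot t\,z_0\big).$$
The field $z_0$ is parallel, so its flow preserves $\Phi$. Moving the coordinate $z$ by this flow removes the term $\dot t\,z_0$. It remains to evaluate $\bar F$.

- *Lorentzian quotient.* Here $\bar F^2=\dot t^2-h_t(\dot x,\dot x)$, where the metrics $h_t$ are parallel on $\Sigma'$.

- *Proper Jordan quotient.* By Lemma 6, $\Lambda=a(t)\,\mathrm{Id}$ on $T\Sigma'$, with $\dot a/a=H$. So $\bar F=\Delta(\dot t\,e+a\dot x)$, and the Jordan product is parallel.

- *Bogoslovsky quotient.* The parallel field $X_0=\partial_\zeta$ splits off a line, so $\Sigma'=\mathbb R\times\Sigma''$. By (6), $\Lambda$ equals $a^{1-b}$ on $X_0$ and $a^{-b}$ on $T\Sigma''$, again with $\dot a/a=H$. Substituting
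$$dt=a^{1-b}d\eta,\qquad u=\eta+(1-b)\zeta,\qquad v=\eta-(1+b)\zeta$$
into (3) gives (13) below.

In the Jordan case we can list the possible $\Sigma'$. The units of the simple ideals are locally parallel. Hence $\Sigma'=\mathbb R^{m-1}\times\Sigma_1\times\dots\times\Sigma_m$, where $T\Sigma_i$ is the traceless part of $J_i$. For $r_i=1$, the factor $\Sigma_i$ is a point. For $r_i=2$, it is any locally symmetric space of dimension $\dim J_i-1$.

For $r_i\ge3$, the connected automorphism group of $J_i$ acts irreducibly on the traceless part. It is not transitive on the unit sphere, since it preserves a nonzero cubic form. By Simons' theorem [22], every algebraic curvature tensor with values in the Lie algebra of such a group is invariant. An invariant one is Einstein, and vanishes if its scalar curvature does, so these tensors form a line.

Up to scale, $\Sigma_i$ is therefore locally flat, or the hypersurface $\{\det_i=1\}$ of the cone, or its compact dual. The compact duals are $SU(r)/SO(r)$, $SU(r)$, $SU(2r)/Sp(r)$ and $E_6/F_4$. The three options play the role of $k=0,-1,+1$ in FLRW geometry.

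We have obtained the necessity part of our main result.

**Theorem 2.** *Let $(M,L)$ be a spatially homogeneous Berwald spacetime of dimension $n\ge2$ with symmetric slices. Locally, $M$ is the product of an interval and two locally symmetric Riemannian manifolds $\Sigma'$ and $\Sigma_Z$, and*
$$L=\Phi(\bar F,\dot z)^2.$$
*Here $\Phi$ is a parallel admissible function on a cone in $\mathbb R\oplus T\Sigma_Z$. The core $\bar F$ belongs to one of four classes.*

1. ***Static:*** *$\Sigma'$ is a point and $\bar F=\dot t$.*

2. ***Lorentzian:*** *$\bar F^2=\dot t^2-h_t(\dot x,\dot x)$, for a smooth family of parallel Riemannian metrics on $\Sigma'$.*

3. ***Jordan:*** *$\Sigma'$ is one of the products just listed, and for a proper Jordan model (2),*
$$\bar F=\Delta\big(\dot t\,e+a(t)\,\dot x\big).\tag{12}$$

4. ***Bogoslovsky:*** *$\Sigma'=\mathbb R\times\Sigma''$, with $(\Sigma'',h)$ locally symmetric of positive dimension, and for some $0<|b|<1$,*
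$$\bar F^2=\dot u^{2b}\big(a(\eta)^2\,\dot u\dot v-h(\dot x,\dot x)\big)^{1-b},\qquad\eta=\tfrac{1+b}2u+\tfrac{1-b}2v.\tag{13}$$

*Conversely, every such Lagrangian, with any smooth scale factor $a>0$, defines a Berwald spacetime which locally has symmetric slices.*

*Proof of the converse.* The first two cores are of Berwald type. In conformal time, $dt=a\,d\eta$, the third is $a\,\Delta(\dot\eta e+\dot x)$. The product connection preserves $\Delta(\dot\eta e+\dot x)$, so Lemma 8(1) applies. For the fourth, Lemma 8(2) applies to $\tilde g=a^2du\,dv-h$, with $\kappa=-2\partial_u\log a$.

The product of the connection of the core with the Levi-Civita connection of $\Sigma_Z$ preserves $L$. The infinitesimal transvections of $\Sigma'\times\Sigma_Z$ preserve all parallel objects, and they provide the spaces $\mathfrak m_p$. ∎

In dimension four, the non-Lorentzian evolving cores are as follows. Here $w^2$ denotes a two-dimensional metric of constant curvature.

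- $\bar F=a(\eta)\prod_{i=1}^m(\dot x^i)^{p_i}$, with $\eta=\sum p_ix^i$ and $m\in\{2,3,4\}$, except for $m=2$ with equal weights.
- $\bar F=a(\eta)\big(\dot\eta+(1-p)\dot\zeta\big)^p\big((\dot\eta-p\dot\zeta)^2-w^2\big)^{(1-p)/2}$, with $0<p<1$.
- The core (13), with $h=dx^2$ or $h=w^2$.

**Corollary.** *In Theorem 2, let $n\ge3$, and suppose that the isotropy group acts irreducibly on $T_p\Sigma$. Then $L$ is static, or equals $\dot t^2-a(t)^2h$, or is the square of (12).*

*The last case does not occur if the isotropy group is transitive on spatial lines. For $n=4$, the last case is exactly*
$$L=a(\eta)^2\,(\dot x^1\dot x^2\dot x^3\dot x^4)^{1/2},\qquad\eta=\tfrac14\textstyle\sum_i x^i,$$
*and the isotropy acts through a subgroup of the tetrahedral group.*

*Proof.* The isotropy group preserves $Z$, so $Z=W$ or $Z=0$. It would fix $X_0$ in the Bogoslovsky case, which is therefore excluded. In the Lorentzian case, irreducibility makes the $h_t$ proportional.

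In the Jordan case, it preserves the odd function $\tau(X^3)$ on the unit sphere of $W$. Transitivity on lines forces this function to vanish, and then the model is Lorentzian.

For $n=4$, a proper model has $J=\mathbb R^4$, or $J$ is the sum of $\mathbb R$ and a spin factor. The latter has an invariant spatial axis. For the former, the automorphisms permute the coordinates, and irreducibility forces equal weights. ∎

For $n=4$ and full rotational isotropy, this is the classification of [1]. It also shows that, for symmetric slices, octahedral or icosahedral isotropy already gives the alternative "FLRW or static", while tetrahedral isotropy does not.

### 4.4. Spacetimes without Symmetry

Condition (5) also arises from the curvature $R$ of $\nabla$, which takes values in $\mathfrak h$. Put $A_X=R(X,U)$. The first Bianchi identity gives $A_XY-A_YX=R(X,Y)U$, and $A_XU=R(X,U)U$ is the tidal operator of $U$.

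**Theorem 3.** *Let $(M,L)$ be a connected Berwald spacetime. Suppose that at one point there is a unit vector $U$ whose tidal operator is invertible on $W$, and such that $R(X,Y)U=0$ for all $X,Y\in W$. Then near every point one of the following holds.*

1. *$M=M_1\times\dots\times M_m$ and $F=e^\sigma\prod_iF_i^{p_i}$, where $\sigma$ is a function on $M$, $p_i>0$ and $\sum p_i=1$. Each $F_i$ is a coordinate velocity on a line, the norm of a Lorentzian metric, or $(\det\dot x_i)^{1/r_i}$ in coordinates taking values in Hermitian matrices of size $r_i\ge3$.*
2. *$L$ has the form in Lemma 8(2), with $0<|b|<1$.*

*All these Lagrangians are of Berwald type.*

*Proof.* The hypothesis gives a solution of (5) with trivial kernel, so $Z=0$. By Lemmas 4 and 5, the model is Jordan or Bogoslovsky.

In the Jordan case, the simple ideals locally define parallel distributions, each with a parallel cone field. All their sums are integrable, which gives product coordinates. For coordinate fields $X,Y$ of different factors, $\nabla_XY=\nabla_YX$ lies in both distributions, so it vanishes. Hence the $i$th cone field depends only on the point of $M_i$. It determines $F_i$ up to a positive function.

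In rank one we choose a coordinate, and in rank two a metric in the conformal class. In rank at least three we use the following theorem [20,21]: a field of cones modelled on an irreducible symmetric cone of rank at least three, and preserved by a torsion-free connection, is constant in suitable local coordinates. This gives the first form.

In the Bogoslovsky case, write $L=\beta^{2b}\tilde g^{1-b}$ with $\beta$ a null 1-form. Parallel transport preserves the conformal class of $\tilde g$ and the line spanned by $\beta$. So $\beta\wedge d\beta=0$, and we may rescale to $\beta=du$.

Symmetry of $\nabla du$ makes it proportional to $du\otimes du$. Since $L$ is parallel, $\nabla\tilde g=-2\omega\otimes\tilde g$ with $\omega$ proportional to $du$. Thus $\nabla$ is given by (11), and $\nabla^{\tilde g}du$ is proportional to $du\otimes du$.

The last assertion is Lemma 8. ∎

As an example, suppose that a unit field $U$ with $\tau=dt$ obeys the isotropic Hubble law $\nabla_XU=(\dot a/a)(X-dt(X)U)$, where $a=a(t)$. Then $R(X,Y)U=0$ and $R(X,U)U=-(\ddot a/a)X$ on $W$. If $\ddot a\ne0$ at one instant, Theorem 3 applies, and (6) excludes its second case.

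## 5. Discussion and Conclusions

The rigidity found in [1] depends on isotropy of the Lagrangian itself, which is stronger than isotropy of the expansion. The Jordan cores expand at the same rate in all directions, with an arbitrary scale factor, and are not Lorentzian. The Bogoslovsky cores expand anisotropically, with rates in the fixed ratio $(1-b):(-b)$. For $b<0$ they can expand in every direction at once.

Theorem 2 shows that, for symmetric slices, these are the only non-Lorentzian evolving cores. Its other free ingredient, $\Phi$, is independent of time.

Our classification is local and concerns the timelike cone. For homogeneous slices that are not symmetric, Theorem 1 determines only the tangent model, and only when the expansion tensor is invertible. We have imposed no field equation. Inserting (12) and (13) into the Finsler gravity equation [2] would decide which scale factors, weights and values of $b$ a kinetic gas can support.
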